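\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\hmu}{\hat\mu}

\begin{document}

\title{On the minimax error of affine-equivariant mean estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest error, in the Mahalanobis norm, with which the mean of a distribution on $\R^d$ with unknown finite covariance can be estimated at a given confidence level, also when some observations are corrupted. This closes the gap of order $\sqrt{\ln d}$ between the bounds of Chen and Cherapanamjeri. As $d\to\infty$, we find the exact constant and the exact sample size threshold for bounded error. The optimum is attained by a version of the multivariate Student likelihood estimator, and by an affine-equivariant estimator computable in polynomial time.
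\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 62H12, 62G35; secondary 60E15, 62C20.

\noindent\emph{Keywords:} affine equivariance, heavy tails, Mahalanobis norm, probability inequalities, self-normalization, Student distribution.

\tableofcontents

\section{Summary and discussion}\label{intro}

Consider i.i.d.\ random vectors $X,X_1,\dots,X_n$ in $\R^d$, with unknown mean $\mu$ and unknown nonsingular covariance matrix $\Sigma$. Nothing else is assumed about their distribution. The error of an estimate $z$ of $\mu$ is measured in the norm
\[
\|x\|_\Sigma:=\sqrt{x^\top\Sigma^{-1}x}.
\]
Thus, $\|z-\mu\|_\Sigma\le r$ means that
\begin{equation}\label{eq:dual}
|f(z)-\E f(X)|\le r\sqrt{\Var f(X)}\quad\text{for all affine }f\colon\R^d\to\R.
\end{equation}
The Euclidean norm is denoted by $|\cdot|$, and the operator norm by $\|\cdot\|$.

Fix $\de\in(0,1)$ and an integer $k\ge0$. A \emph{$k$-corruption} of the sample is any $Y=(Y_1,\dots,Y_n)$ with $Y_i\ne X_i$ for at most $k$ indices $i$. Say that an estimator $\hmu$ has \emph{radius} $r$ if, for every distribution as above, outside an event of probability at most $\de$ one has $\|\hmu(Y)-\mu\|_\Sigma\le r$ for all $k$-corruptions $Y$. Let $R=R(n,d,k,\de)$ be the infimum of the radii of all estimators. The case $k=0$ is the usual problem of estimating a mean under heavy tails. Put
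\[
D:=d+1,\qquad \ka:=k+1+\frac{\ln(1/\de)}{\ln D},\qquad \theta:=\frac{D\ka}n .
\]

\begin{theorem}\label{th:order}
For all $n,d,k,\de$ such that $\de\le1/8$ and $\theta\le1/10$,
\[
\tfrac1{72}\sqrt\theta\le R\le29\sqrt\theta .
\]
\end{theorem}

In high dimensions the constant factor can be identified.

\begin{theorem}\label{th:sharp}
Let $n,d,k,\de$ vary so that $d\to\infty$, $\de\to0$, and $\ka\to\infty$.
\begin{enumerate}
\item[(i)] If $\limsup\theta<1$, then
\[
R^2\sim\frac\theta{1-\theta}.
\]
\item[(ii)] If $\liminf\theta\ge1$, then $R\to\infty$.
\item[(iii)] If $\theta\to\theta_0\in(1,\infty)$, $k=0$, and $n/(d\ln d)\to\infty$, then $R^2=d^{\,\theta_0-1+o(1)}$.
\end{enumerate}
\end{theorem}

The upper bounds in both theorems are attained by weighted means
\[
\overline Y_w:=\frac{\sum_1^n w_iY_i}{\sum_1^n w_i}
\]
which are affine-equivariant and computable in polynomial time. For $N>0$ and $\vp\in(0,1)$, call the weights $w\in[0,1]^n$ \emph{$(N,\vp)$-balanced} for $Y$ if
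\begin{equation}\label{eq:bal}
\sum_{j=1}^n(1-w_j)\le\vp n\quad\text{and}\quad
w_if(Y_i)^2\le\frac1N\sum_{j=1}^n w_jf(Y_j)^2
\end{equation}
for all $i$ and all affine $f$. That is, little weight is removed, and no observation accounts for more than the fraction $1/N$ of any weighted sum of squares.

\begin{theorem}\label{th:upper}
Let $N>k$ and $ND/n\le\vp<1$, and put
\[
h:=N-k,\qquad t:=\ln(2/\de),\qquad K:=e\,(2D/\de)^{1/h}.
\]
Outside an event of probability at most $\de$, for every $k$-corruption $Y$ and all $(N,\vp)$-balanced weights $w$ for $Y$,
\begin{equation}\label{eq:upper}
\|\overline Y_w-\mu\|_\Sigma\le\sqrt{\frac\vp{1-\vp}}
+\frac2{(1-\vp)\sqrt n}\Big(2\sqrt d+\sqrt t+(k+t)\sqrt{K/h}\,\Big).
\end{equation}
\end{theorem}

To construct balanced weights, let $U_i:=(Y_i,1)\in\R^D$, and for $w\in(0,1]^n$ let
\begin{equation}\label{eq:T}
M(w):=\sum_jw_jU_jU_j^\top,\quad q_i(w):=U_i^\top M(w)^{-1}U_i,\quad
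T_i(w):=\frac1{1+Nq_i(w)},
\end{equation}
where the inverse is taken on the linear span of the $U_j$'s.

\begin{proposition}\label{prop:weights}
Let $Y\in(\R^d)^n$ be arbitrary, and let $0<N<n/D$.
\begin{enumerate}
\item[(i)] The iterates of $T=(T_1,\dots,T_n)$ started at $(1,\dots,1)$ decrease to a limit $w^*$, which is $(N,ND/n)$-balanced. If the $U_i$'s span $\R^D$ and all $w_i^*$ are positive, then $\overline Y_{w^*}$ is the location part of a solution of the likelihood equations for the $d$-variate Student family with $n/N-d$ degrees of freedom.
\item[(ii)] Let $N$ and $1/\g$ be positive integers with $(1+\g)ND<n$. There is a finite deterministic procedure that returns $(N,(1+\g)ND/n)$-balanced weights. For rational $Y$, its running time is polynomial in $1/\g$ and the bit length of $Y$.
\end{enumerate}
In both parts the weights are invariant under nonsingular affine maps of the data, so that $\overline Y_w$ is affine-equivariant.
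\end{proposition}

For example, if the data take only $D$ affinely independent values, with counts $n_0,\dots,n_d$, then $w^*$ gives these values the total weights $(n_j-N)_+$.

For an affine-equivariant estimator, the Mahalanobis error equals the Euclidean error on the standardized sample. Also, our lower bounds use only distributions on the vertices of a fixed simplex, where the squared Mahalanobis error is Pearson's $\chi^2$ loss. This gives the following.

\begin{corollary}
Theorems~\ref{th:order} and \ref{th:sharp} also describe the minimax radius
\begin{enumerate}
\item[(a)] of affine-equivariant estimators, in the Euclidean norm, over all distributions with $\Sigma=I$;
\item[(b)] of all estimators of a positive probability vector $(p_0,\dots,p_d)$ from $n$ draws, with the error $\big(\sum_0^d(\hat p_j-p_j)^2/p_j\big)^{1/2}$.
\end{enumerate}
\end{corollary}

We turn to earlier work. For $d=1$ and $k=0$, Lee and Valiant \cite{LV}, following Catoni \cite{catoni}, showed that $R^2\sim2\ln(1/\de)/n$ as $\de\to0$ and $\ln(1/\de)/n\to0$. If $\Sigma$ is known and $k=0$, then the estimators of Lugosi and Mendelson \cite{LM} and Hopkins \cite{hopkins}, applied to the standardized sample, have a radius of the Gaussian order
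\begin{equation}\label{eq:gauss}
\sqrt{\big(d+\ln(1/\de)\big)/n}.
\end{equation}
Constant factors for the Euclidean norm are studied in \cite{GHP}, and rates for $\ell_p$ norms in \cite{lp}. In these multivariate results the norm is given to the statistician. Bounds that adapt to the unknown variance in each direction were obtained in \cite{DL,LMdir}, under additional assumptions on the distribution.

Chen and Cherapanamjeri \cite{CC} discovered that without such assumptions the order \eqref{eq:gauss} cannot be attained. For $n$ at least a constant multiple of $d(k+\ln(1/\de))$, they constructed an affine-equivariant median with a radius of order
\begin{equation}\label{eq:CC}
\sqrt{d\big(k+\ln(1/\de)\big)/n}.
\end{equation}
They also proved lower bounds of the orders $\sqrt{dk/n}$ and, for small $\de$,
\[
\sqrt{\frac{d\ln(1/\de)}{n\ln d}} .
\]
Thus the order of $R$ was left undetermined, already for $k=0$. We know of no later result that closes this gap. Theorem~\ref{th:order} closes it by improving \eqref{eq:CC}. Its lower bound is essentially that of \cite{CC}, whose idea of suppressing one vertex of a simplex we refine to get the exact constant in Theorem~\ref{th:sharp}.

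The weights have several precursors. The equations $w=T(w)$ and the passage from $Y_i$ to $(Y_i,1)$ belong to the theory of $M$-estimators of location and scatter; see Maronna \cite{maronna} and Kent and Tyler \cite{KT}. The mere existence of balanced weights also follows from the reweighting lemma of Cohen et al.\ \cite{cohen}. The alternative between rescaling the data and finding an overloaded subspace, used in Proposition~\ref{prop:weights}(ii), is familiar from work on radial isotropic position, such as \cite{HM}. The main new statement here is the deviation bound \eqref{eq:upper}.

One step of its proof resembles the treatment of the self-normalized sum $S/V$ by Pinelis \cite{pinelis}, who builds on ideas of Nagaev and Novak. There a level $z$ is fixed first, and $V=\sqrt{V^2}$ is replaced by a tangent line. This leads to a sum of the independent, level-dependent variables $X_i-z(X_i^2-\E X_i^2)/2$, and by concavity one of the two comparisons has no remainder. In our ratio $\overline Y_w$, each weight depends on the whole sample. Still, at the Cantelli level $r=\sqrt{\vp/(1-\vp)}$, a tangent to the square root gives
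\begin{equation}\label{eq:idea}
\sum_1^nw_i(y_i-r)\le(1-\vp)\sum_1^n\Big(y_i+\frac r2(y_i^2-1)\Big)
\end{equation}
for all real $y_i$; see Lemma~\ref{lem:tangent}. The weights have disappeared, and the summands are those of \cite{pinelis} with $z=-r$. Since we have only two moments, we use these summands to compute the mean, and an intermediate Lipschitz expression to bound the deviations. Fixing the level a second time, in Lemma~\ref{lem:level}, replaces the random normalizer $M(w)$ by a sum of independent matrices. Its tail at the level $K$ is at most $D(e/K)^h$. One can afford $K$ almost as large as $d$, and this is the source of the gain of $\ln d$ over \eqref{eq:CC}.

Here are some consequences, within the ranges of the theorems.
\begin{enumerate}
\item For $k=0$ and $\de\ge D^{-A}$ with $A$ fixed, $R$ has the Gaussian order $\sqrt{d/n}$. At $\de=D^{-A}$, the bound \eqref{eq:CC} gives only $\sqrt{d\ln D/n}$.
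\item For $k=0$, not knowing $\Sigma$ multiplies the square of \eqref{eq:gauss} by a factor of the exact order $1+\big(d\wedge\ln(1/\de)\big)/\ln D$.
\item In the setting of Theorem~\ref{th:sharp}, the sample size needed for a fixed error $r$ is $(1+r^{-2}+o(1))\,d\ka$. One corrupted observation adds as much to $\ka$ as dividing $\de$ by $d+1$ does.
\end{enumerate}

The numerical constants in Theorem~\ref{th:order} have not been optimized. We do not determine the exact constant when $d\ge2$ is fixed or when $\ka$ stays bounded.

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
The second condition in \eqref{eq:bal} says that $Nw_iU_iU_i^\top\preceq M(w)$ for all $i$, where $\preceq$ is the semidefinite order. The number $q_i(w)$ is the least $q$ with $U_iU_i^\top\preceq qM(w)$. Hence it is nonincreasing in each $w_j$, and it is unchanged when a linear map, injective on the span of the $U_j$'s, is applied to them. In particular, $T$ is nondecreasing and affine-invariant. Taking a trace gives $\sum_iw_iq_i(w)=\operatorname{rank}M(w)\le D$.

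(i) Since $T\le1$ and $T$ is nondecreasing, the iterates decrease to a limit $w^*$. For consecutive iterates $w$ and $w'=T(w)$, one has $Nw_i'q_i(w)=1-w_i'\le1$. Therefore
\[
\sum_i(1-w_i')\le N\sum_iw_iq_i(w)\le ND\quad\text{and}\quad Nw_i'U_iU_i^\top\preceq M(w).
\]
Passing to the limit shows that $w^*$ is balanced.

Under the additional assumptions, $w^*=T(w^*)$ by continuity. Put $W:=\sum w_i^*$, $z:=\overline Y_{w^*}$, $x_i:=Y_i-z$, and $S:=\sum w_i^*x_ix_i^\top$. Then $q_i(w^*)=1/W+x_i^\top S^{-1}x_i$. With $V:=(1/N+1/W)S$, it follows that
\[
v_i:=(1+x_i^\top V^{-1}x_i)^{-1}=(1+N/W)w_i^* .
\]
So $\sum v_ix_i=0$ and $\sum v_ix_ix_i^\top=NV$. These are the likelihood equations for the density proportional to
$(\det V)^{-1/2}\big(1+(y-z)^\top V^{-1}(y-z)\big)^{-(\nu+d)/2}$ with $\nu+d=n/N$.

(ii) Put $L:=(1+\g)N$, and let $\rk J$ be the dimension of the span of $\{U_i\colon i\in J\}$. We keep a set $I$ of active indices, initially $\{1,\dots,n\}$. Inactive points have weight $0$. In this part, $M$, $q_i$, and $T_i$ are defined by \eqref{eq:T} for the active points only, with $L$ in place of $N$. A phase begins with $w_i=1$ for all $i\in I$ and repeats the following two steps.
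\begin{enumerate}
\item[(a)] If one of the sets $J_s:=\{i\in I\colon w_i\le s\}$, $0<s<1$, satisfies
\[
|J_s|<L\big(\rk I-\rk(I\setminus J_s)\big),
\]
remove the smallest such set from $I$ and begin a new phase.
\item[(b)] Otherwise, simultaneously divide by $1+\g$ all active weights with $w_i\ge(1+\g)T_i(w)$. If there are none, stop.
\end{enumerate}
Both steps are affine-invariant. Step (a) preserves the inequality
\begin{equation}\label{eq:inv}
n-|I|+L\rk I\le LD,
\end{equation}
so $I$ is never empty. Each removal lowers $\rk I$, so there are at most $D$ phases. Step (b) preserves the inequality $w\ge T(w)$ on $I$, since the new weights satisfy $w'\ge T(w)\ge T(w')$.

When the procedure stops, $1\le w_i+Lw_iq_i(w)<1+\g$ for all $i\in I$. The left inequality and \eqref{eq:inv} give $\sum_1^n(1-w_i)\le LD$. The right inequality gives $Nw_iq_i(w)<1$. Thus the output is balanced.

It remains to bound the length of a phase. After discarding redundant coordinates, we may assume that the active $U_i$'s span the space in which they lie. Let
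\[
H(w):=L\ln\det M(w)+\sum_{i\in I}(w_i-\ln w_i).
\]
The concave function $\ln\det$ lies below its tangent planes. So, if step (b) changes $w$ to $w'\ne w$, then
\[
H(w')-H(w)\le\sum_{i\in I}\Big(\frac{w_i'-w_i}{T_i(w)}+\ln\frac{w_i}{w_i'}\Big)
\le-\g+\ln(1+\g)\le-\frac{\g^2}4 ,
\]
because $w_i-w_i'=\g w_i'\ge\g T_i(w)$ for each changed weight.

Suppose now that step (a) finds no set to remove. Choose a basis $\{U_i\colon i\in G\}$, $G\subseteq I$, greedily in the order of decreasing weights, and let $\Delta_G\ne0$ be its determinant. Then
\[
|G\cap J_s|=\rk I-\rk(I\setminus J_s)\le|J_s|/L\quad\text{for all }s\in(0,1).
\]
Integration with respect to $ds/s$ gives $L\sum_{i\in G}\ln w_i\ge\sum_{i\in I}\ln w_i$. Since $\det M(w)\ge\Delta_G^2\prod_{i\in G}w_i$, we get $H(w)\ge L\ln\Delta_G^2$. Hence step (b) is performed at most
\[
1+\frac4{\g^2}\Big(n+L\max_G\ln\frac{\det M(1,\dots,1)}{\Delta_G^2}\Big)
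\]
times in a phase, the maximum being over all bases. For rational data, this number is polynomial in $1/\g$ and the bit length. All active weights are powers of $1+\g$ with exponents bounded by this number in absolute value. So every step takes polynomial time in exact rational arithmetic.
\end{proof}

Three lemmas are needed for Theorem~\ref{th:upper}. We use its notation, and also
\begin{gather*}
r:=\sqrt{\frac\vp{1-\vp}},\qquad\rho:=\frac12\Big(\frac1r+r\Big),\qquad\tau:=\frac12\Big(\frac1r-r\Big),\\
B:=\sqrt{nK/h},\qquad c(x):=1\wedge\frac B{|x|}\quad(c(0):=1).
\end{gather*}

\begin{lemma}\label{lem:tangent}
If $0\le w_i\le c_i$ and $\sum_1^nw_i\ge(1-\vp)n$, then for all real $y_1,\dots,y_n$
\begin{equation}\label{eq:lin1}
\sum_1^nw_i(y_i-r)\le\sum_1^n\big(c_i(y_i+\tau)_+-(1-\vp)\rho\big).
\end{equation}
Moreover, for all real $y$,
\begin{equation}\label{eq:lin2}
(y+\tau)_+-(1-\vp)\rho\le(1-\vp)\Big(y+\frac r2(y^2-1)\Big).
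\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Inequality \eqref{eq:lin1} follows from $y_i-r=(y_i+\tau)-\rho$. The tangent to the square root at $\rho^2$ gives $|s|\le(s^2+\rho^2)/(2\rho)$, that is, $s_+\le(s+\rho)^2/(4\rho)$. Take $s=y+\tau$. Since $\tau+\rho=1/r$ and $1/(4\rho)=(1-\vp)r/2$, we get
\[
(y+\tau)_+\le(1-\vp)\Big(\frac r2\,y^2+y+\frac1{2r}\Big),
\]
which is \eqref{eq:lin2}.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\mu=0$ and $\Sigma=I$. Outside an event of probability at most $\de/2$, for every $k$-corruption $Y$ and all $(N,\vp)$-balanced weights $w$ for $Y$, one has $w_i\le c(Y_i)$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
We use the following consequence of the matrix Chernoff inequality \cite[Theorem~1.1]{tropp}. If $A_i$ are independent $D\times D$ matrices with $0\preceq A_i\preceq I$ and $\|\sum\E A_i\|\le m\le h$, then
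\[
\P\Big(\Big\|\sum A_i\Big\|\ge h\Big)\le D(em/h)^h .
\]
Let
\[
A(x):=\frac{(x,1)(x,1)^\top}{B^2\vee(1+|x|^2)}.
\]
Then $0\preceq A(x)\preceq I$ and $\E A(X)\preceq I/B^2$, so we can take $m=n/B^2=h/K$. Thus, outside an event of probability at most $D(e/K)^h=\de/2$, one has $\|\sum_1^nA(X_i)\|<h$, and hence
\begin{equation}\label{eq:A}
\Big\|\sum_1^nA(Y_i)\Big\|<h+k=N\quad\text{for all $k$-corruptions }Y.
\end{equation}

Assume \eqref{eq:A}, and let $w$ be balanced for $Y$. Define $b>0$ by $b^2:=\|M(w)\|/N$. The relation $Nw_iU_iU_i^\top\preceq M(w)$ gives $w_i|U_i|^2\le b^2$. Together with $w_i\le1$, this yields
\[
\frac{w_i}{b^2}\le\frac1{b^2\vee|U_i|^2}.
\]
If $b\ge B$, it follows that $M(w)/b^2\preceq\sum_1^nA(Y_i)$. The left-hand side has norm $N$, which contradicts \eqref{eq:A}. So $b<B$, and $w_i\le\sqrt{w_i}\le c(Y_i)$.
\end{proof}

\begin{lemma}\label{lem:dev}
Let $\mu=0$ and $\Sigma=I$. For unit vectors $u\in\R^d$, put
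\[
g_u(x):=c(x)(u^\top x+\tau)_+ .
\]
Then $0\le g_u\le\frac43B$. Outside an event of probability at most $\de/2$,
\[
\Xi:=\sup_{|u|=1}\sum_1^n\big(g_u(X_i)-\E g_u(X)\big)\le4\sqrt{nd}+2\sqrt{nt}+2Bt .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
Since $B^2\ge en/N\ge eD/\vp$,
\[
\tau_+\le\frac1{2r}\le\frac1{2\sqrt\vp}\le\frac B{3\sqrt d}.
\]
Hence $0\le g_u\le B+\tau_+\le\frac43B$. Next, $1-c(x)\le|x|/(4B)$, and so
\[
|g_u(x)-\tau_+|\le|u^\top x|+(1-c(x))\tau_+\le|u^\top x|+\frac{|x|}{12\sqrt d}.
\]
As $\E|X|^2=d$, this gives $\Var g_u(X)\le(13/12)^2$.

Let $\sigma_i$ be independent random signs, independent of the sample. The contraction principle \cite[Section~11.3]{BLM} states that
\[
\E\sup_{s\in\mathcal S}\sum\sigma_i\phi_i(s_i)\le\E\sup_{s\in\mathcal S}\sum\sigma_is_i
\]
for bounded $\mathcal S\subset\R^n$ and $1$-Lipschitz functions $\phi_i$. (The values $\phi_i(0)$ contribute a term of mean zero.) We symmetrize, and then apply this conditionally on the sample with $\phi_i(s)=(s+c(X_i)\tau)_+$. The result is
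\[
\E\Xi\le2\E\sup_u\sum_1^n\sigma_ig_u(X_i)\le2\E\Big|\sum_1^n\sigma_ic(X_i)X_i\Big|\le2\sqrt{nd}.
\]

Bousquet's inequality \cite{bousquet} concerns $\Xi=\sup_f\sum_1^nf(X_i)$ over a countable class of functions with $\E f(X)=0$, $|f|\le C$, and $\E f(X)^2\le v$. It states that, with probability at least $1-e^{-t}$,
\[
\Xi\le\E\Xi+\sqrt{2t(nv+2C\E\Xi)}+Ct/3 .
\]
The right-hand side is at most $2\E\Xi+\sqrt{2nvt}+\frac43Ct$. By continuity in $u$, our supremum may be taken over a countable set. Taking $C=\frac43B$ and $v=(13/12)^2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Conditions \eqref{eq:bal} and the error are affine-invariant. So we may assume that $\mu=0$ and $\Sigma=I$. We work outside the exceptional events of Lemmas~\ref{lem:level} and \ref{lem:dev}.

Given $Y$ and $w$, put $W:=\sum_1^nw_i\ge(1-\vp)n$, and choose a unit vector $u$ with $u^\top\overline Y_w=|\overline Y_w|$. For each fixed unit vector $u$, the right-hand side of \eqref{eq:lin2} has mean zero at $y=u^\top X$. Hence $\E g_u(X)\le(1-\vp)\rho$ for all such $u$. By Lemma~\ref{lem:level}, we may apply \eqref{eq:lin1} with $y_i=u^\top Y_i$ and $c_i=c(Y_i)$. Using also Lemma~\ref{lem:dev}, we obtain
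\begin{align*}
W\big(|\overline Y_w|-r\big)&\le\sum_1^n\big(g_u(Y_i)-(1-\vp)\rho\big)\le\tfrac43Bk+\Xi\\
&\le2\big(2\sqrt{nd}+\sqrt{nt}+B(k+t)\big).
\end{align*}
Division by $W$ gives \eqref{eq:upper}.
\end{proof}

The next lemma supplies the lower bounds. In it, $\Bin(n,p)$ denotes a binomial random variable.

\begin{lemma}\label{lem:lower}
Let $\de\le1/2$ and $\La>1$, and let $s\ge0$ be an integer. Let $a_1>0$ and $a_2\ge0$ be such that $a:=a_1+a_2<1/d$. Suppose that
\[
\beta:=\de\La^s+\P\big(\Bin(n,a_1)>s\big)+\P\big(\Bin(n,a_2)>k\big)<\tfrac12 .
\]
Then, with $x:=(1-2\beta)da$,
\[
R\ge\frac{(1-1/\La)\sqrt x}{\sqrt{1-x}+\sqrt{d/\La}} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\hmu=(\hmu_1,\dots,\hmu_d)$ be an estimator of finite radius, which in this proof we denote by $r$. Let $e_0:=0$, and let $e_1,\dots,e_d$ be the standard basis. Let $P_0$ put mass $a$ at each of $e_1,\dots,e_d$ and mass $1-da$ at $e_0$. For $j\ge1$, obtain $P_j$ from $P_0$ by reducing the mass at $e_j$ to $a_1/\La$ and moving the difference to $e_0$. All these distributions have nonsingular covariance matrices. We claim that
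\begin{equation}\label{eq:claim}
P_0^{\otimes n}(\hmu_j>\lambda)\le\beta\quad\text{for }j=1,\dots,d,\quad\text{where }\lambda:=\frac a\La+r\sqrt{\frac a\La}.
\end{equation}

Fix $j$. Let $Q$ be the distribution on the labels $\{0,1,\dots,d,*\}$ with $Q(j)=a_1$, $Q(*)=a_2$, $Q(0)=1-da$, and mass $a$ at each other label. Obtain $Q'$ from $Q$ by reducing the mass at $j$ to $a_1/\La$ and moving the difference to $0$. Given labels $\xi_1,\dots,\xi_n$, put $X_i=Y_i=e_{\xi_i}$ if $\xi_i\ne*$. If $\xi_i=*$, put $X_i=e_0$ and $Y_i=e_j$. Under $Q^{\otimes n}$, the $Y_i$'s form a sample from $P_0$. Under $(Q')^{\otimes n}$, the $X_i$'s form a sample from $P_j$.

Let $F$ be the event that at most $s$ labels equal $j$, at most $k$ labels equal $*$, and $\hmu_j(Y)>\lambda$. On $F$, the sequence $Y$ is a $k$-corruption of $(X_1,\dots,X_n)$. Under $P_j$, the mean and the variance of the $j$th coordinate are at most $a/\La$. So, by \eqref{eq:dual}, on $F$ the error of $\hmu(Y)$ relative to $P_j$ exceeds $r$. Hence $(Q')^{\otimes n}(F)\le\de$. At each point of $F$ one has $Q^{\otimes n}\le\La^s(Q')^{\otimes n}$. Thus $Q^{\otimes n}(F)\le\de\La^s$, and \eqref{eq:claim} follows.

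By \eqref{eq:claim} and Markov's inequality, under $P_0$ the number of $j$'s with $\hmu_j>\lambda$ exceeds $2\beta d$ with probability less than $1/2$. So there is a sample on which the error relative to $P_0$ is at most $r$ and the set $J:=\{j\colon\hmu_j\le\lambda\}$ has size $l\ge(1-2\beta)d$. Apply \eqref{eq:dual} to the function $f(y)=\sum_{j\in J}y_j$, which under $P_0$ is a Bernoulli variable with mean $la$. This gives $la-l\lambda\le r\sqrt{la(1-la)}$, that is,
\[
(1-1/\La)\sqrt{la}\le r\big(\sqrt{1-la}+\sqrt{l/\La}\,\big).
\]
Since $la\ge x$ and $l\le d$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
\emph{Upper bound.} Take $N:=\lceil3\ka\rceil\le4\ka$ and $\vp:=5\theta\le1/2$. Either part of Proposition~\ref{prop:weights}, with $\g=1/4$ in part (ii), provides $(N,\vp)$-balanced weights. Since $\de\le1/8$, we have $t\le\frac43\ln(1/\de)$. Hence
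\[
t\le\ka D\quad\text{and}\quad h\ge2k+3(\ka-k)\ge k+2\Big(1+\frac t{\ln D}\Big).
\]
It follows that $K\le e\sqrt D$. Also $k+t\le hD^{1/4}$, because $\frac12\ln D\le D^{1/4}$. Therefore $(k+t)^2K/h\le ehD\le4e\,\theta n$, and \eqref{eq:upper} gives
\[
R\le\big(\sqrt{10}+4(2+1+2\sqrt e\,)\big)\sqrt\theta\le29\sqrt\theta .
\]

\emph{Lower bound.} In Lemma~\ref{lem:lower}, take
\[
\La:=D,\quad s:=\Big\lfloor\frac{\ln(1/(8\de))}{\ln D}\Big\rfloor,\quad a_1:=\frac{s+1}{16n},\quad a_2:=\frac k{16n}.
\]
Then $k+s+1\le\ka\le k+s+5$, so that $\theta/80\le Da\le\theta/16$. By Markov's inequality, $\beta\le\frac18+\frac1{16}+\frac1{16}=\frac14$. Hence $x\ge Da/4\ge\theta/320$, and $R\ge\sqrt x/4\ge\sqrt\theta/72$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Assume that $D\ge3$, and put $\ka':=k+1+t/\ln D$. Then $\ka'\sim\ka$, $k+t\le\ka'\ln D$, and $K=eD^{(\ka'-k)/h}$.

\emph{Upper bound in (i).} Take
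\[
\g:=1/\lceil\sqrt{\ln D}\,\rceil,\qquad N:=\lceil(1+\g)\ka'\rceil,\qquad\vp:=(1+\g)ND/n .
\]
Then $\vp\sim\theta$ and $1-\vp\sim1-\theta$. Eventually, either part of Proposition~\ref{prop:weights} provides $(N,\vp)$-balanced weights. Since $h\ge(1+\g)(\ka'-k)$ and $h\ge\g\ka'$,
\[
\frac{(k+t)^2K}h\le e\ka'D\cdot\frac{\ln^2D}\g\,D^{-\g/(1+\g)}=o(\ka D).
\]
Also $d=o(\ka D)$ and $t=o(\ka D)$. So the second term in \eqref{eq:upper} is $o(\sqrt\theta)$, and $R^2\le(1+o(1))\,\theta/(1-\theta)$.

\emph{Lower bounds in (i) and (ii).} Fix $\g\in(0,1/2)$, and put
\begin{gather*}
\La:=D\ln D,\qquad s:=\Big\lfloor(1-\g)\frac{\ln(1/\de)}{\ln\La}\Big\rfloor,\\
m_1:=(s-\ka^{2/3})\vee\ka^{-1},\qquad m_2:=(k-\ka^{2/3})_+ .
\end{gather*}
Since $\ln\La\sim\ln D$, we have $m_1+m_2\ge(1-\g-o(1))\ka$. So eventually there are $a_1\in(0,m_1/n]$ and $a_2\in[0,m_2/n]$ such that
\[
da=(1-2\g)(\theta\wedge1).
\]
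Both $s$ and $k$ are at most $\ka$. Hence each of the two binomial tails in $\beta$ is at most $\ka^{-1/3}$. This follows from Markov's inequality when the corresponding $m_i$ equals $\ka^{-1}$ or $0$, and from Chebyshev's inequality otherwise. Also $\de\La^s\le\de^\g\to0$. Thus $\beta\to0$. As $d/\La\to0$, Lemma~\ref{lem:lower} gives
\[
R^2\ge(1+o(1))\frac{da}{1-da}.
\]
Since $\g$ can be arbitrarily small, this completes the proof of (i) and (ii).

\emph{Upper bound in (iii).} Fix $\g$ such that $1/\g\ge2$ is an integer. Take $N:=\lfloor(1-\g)n/D\rfloor$ and $\vp:=1-\g^2\ge(1+\g)ND/n$. Then $h=N$, $K=D^{\theta_0/(1-\g)+o(1)}$, $t/n=O(\ln D/D)$, and $d/n\to0$. By Proposition~\ref{prop:weights} and \eqref{eq:upper},
\[
R^2=O\Big(1+\frac{K\ln^2D}D\Big)\le D^{\theta_0/(1-\g)-1+o(1)}.
\]
Now let $\g\downarrow0$.

\emph{Lower bound in (iii).} Fix $\g\in(0,1)$, and put
\[
s:=(1+\g)n/D,\qquad\La:=(3D\de)^{-1/s}=D^{\theta_0/(1+\g)+o(1)}.
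\]
Under the uniform distribution on $e_0,\dots,e_d$, the probability that some vertex occurs more than $s$ times is at most $De^{-\g^2n/(3D)}\to0$, by the binomial Chernoff bound. For any estimator, some barycentric coordinate of $\hmu$ with respect to these vertices is at least $1/D$. So eventually there is a $j\in\{0,\dots,d\}$ for which the following event has probability at least $1/(2D)$: the vertex $e_j$ occurs at most $s$ times, and the $j$th barycentric coordinate of $\hmu$ is at least $1/D$.

Now reduce the mass at $e_j$ to $1/(D\La)$ and move the difference to another vertex. Under the new distribution, this event has probability at least $\La^{-s}/(2D)>\de$. By \eqref{eq:dual}, applied to the $j$th barycentric coordinate, the error on this event is at least $(1-1/\La)\sqrt{\La/D}$. Hence $R^2\ge D^{\theta_0/(1+\g)-1+o(1)}$, and it remains to let $\g\downarrow0$.
\end{proof}

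\end{document}
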